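\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\gk}{g_{f_0K^+K^-}}
\newcommand{\im}{\mathrm{Im}\,}
\begin{document}

\begin{center}
{\LARGE\bf Two-sided bounds on the coupling $\gk$\\[2mm] from analyticity and unitarity}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We bound from above and from below the coupling $\gk$, defined by the residue at the $f_0(980)$ pole. The bounds involve the pole position, scattering data on the real axis, and an assumed upper limit on the size of the amplitudes on the left-hand cut. They require no model of the amplitudes and no assumption on their zeros, and for the ratio of the kaon and pion couplings they are optimal. We find $\gk=3.4\pm0.1\,^{+0.4}_{-0.3}$ GeV. The first error covers all amplitudes compatible with the central input, and grows to $\pm0.4$ GeV if the assumed limit is raised tenfold; the second is experimental. The light-cone sum rule range, $6.2$--$7.8$ GeV, is excluded.
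\end{abstract}

\section{Introduction}

The internal structure of the light scalar mesons is a long-standing problem of hadron spectroscopy. For $f_0(980)$, the proposals include a $q\bar q$ seed dressed by meson loops \cite{CT}, a four-quark state \cite{Jaffe} and a $K\bar K$ molecule \cite{WI}. The coupling $\gk$ plays a central role in this discussion. It controls the kaon loop in $\phi\to f_0\gamma$ \cite{AI} and, since the resonance lies at the $K\bar K$ threshold, it measures the weight of the two-kaon component \cite{Weinberg}.

Colangelo and De Fazio computed the coupling by light-cone QCD sum rules, treating $f_0(980)$ as a pole of zero width. They obtained $6.2\le\gk\le7.8$ GeV \cite{CDF}, and the method was taken up again in \cite{WYW}. Since then, dispersion relations have fixed the position of the pole and its coupling to pions without recourse to a model \cite{GKPRpole,Mou,PRR}. The coupling to kaons has not reached the same status. It is extracted from coupled-channel amplitudes of an assumed form. A precise example is the $N/D$ analysis of Danilkin, Deineka and Vanderhaeghen \cite{DDV}, which corresponds to $\gk\simeq3.75$ GeV. Varying the parameters within one such family does not tell how far the residue can move outside it. The compilation in \cite{DDV} lists no model-independent value for this coupling, and we know of none.

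In this paper we determine how far the residue can move. We find the exact region of values that the $\pi\pi\to K\bar K$ amplitude can take at the pole, given its phase below the $K\bar K$ threshold, its modulus in an interval above threshold, its phase at two energies in that interval, and an upper limit on its modulus elsewhere. A second inequality confines the coupling to pions. Together they enclose $\gk$ in an interval which is narrower than the present experimental error.

The tools are classical. Analyticity bounds on the couplings of stable particles go back to \cite{GI}. Phase and modulus information has been combined to constrain form factors \cite{Caprini}, and the $\pi\pi$--$K\bar K$ $S$ matrix has been represented through its poles and cuts in \cite{XZ}. We also use the positivity property behind Wigner's causality bound \cite{Wigner}, interpolation by Herglotz functions \cite{KN}, and L\"owner's lemma \cite{Ahlfors}. The related Nevanlinna--Pick method has been applied to lattice amplitudes in \cite{NP}. What is new here is the two-sided bound on the coupling of a resonance to an inelastic channel, and its evaluation for $f_0(980)$.

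Section 2 contains the derivation and the numerical analysis. Section 3 compares the result with other determinations.

\section{Coupling $\gk$ by analyticity and unitarity}

We work in the isospin limit, with $s_\pi=4M_\pi^2$, $s_K=4M_K^2$ and
\begin{equation}
\sigma=\sqrt{1-s_\pi/s}\,,\qquad y=1-s_K/s\,,\qquad v=\sqrt y\,.
\end{equation}
The half plane $\im s>0$ of the physical sheet is mapped onto $\im y>0$, and onto the first quadrant of the $v$ plane. The interval $0<s<s_K$ becomes the imaginary axis $v=it$, $t>0$. On the real axis $v=x$, the range $0<x<1$ is the region above the $K\bar K$ threshold, and $x>1$ is the left-hand cut $s<0$.

Let $f$ and $h$ be the isoscalar $S$ waves for $\pi\pi\to\pi\pi$ and $\pi\pi\to K\bar K$, normalized so that the $S$-matrix elements are
\begin{equation}
S=1+2i\sigma f=\eta\,e^{2i\delta}\,,\qquad S_{\pi\pi\to K\bar K}=2i\sqrt{\sigma v}\,h\,.
\end{equation}
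On the second sheet $f^{II}=f/S$ and $h^{II}=h/S$. The resonance therefore corresponds to a zero of $S$ on the physical sheet at $z=(M+i\Gamma/2)^2$, and to its complex conjugate. We write $v_z$ and $y_z$ for the values of $v$ and $y$ at $s=z$. The couplings to the isoscalar states are defined by
\begin{equation}
16\pi f^{II}\simeq\frac{g_\pi^2}{z-s}\,,\qquad
16\pi h^{II}\simeq\frac{g_\pi g_K}{z-s}\,,
\end{equation}
and $\gk=|g_K|/\sqrt2$. At zero width this is the matrix element $\langle K^+K^-|f_0\rangle$ considered in \cite{CDF}. Since $S(z)=0$ means $f(z)=i/(2\sigma(z))$, we have
\begin{equation}
\left|\frac{g_K}{g_\pi}\right|=2\,|\sigma(z)\,h(z)|\,,\qquad
|g_\pi|^2=\frac{8\pi}{|\sigma(z)\,S'(z)|}\,.
\label{res}
\end{equation}
The task is to bound $h(z)$ and $S'(z)$. We do so under the following conditions.

\begin{itemize}
\item[(a)] $f$ and $h$ are analytic for $\im s>0$ and continuous up to the real axis. Finitely many exceptional boundary points, such as $s=0$ and $s=\infty$, are allowed outside the interval $0<s<s_c$ introduced in (c). Near them the growth is at most a power.
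\item[(b)] Scattering is elastic below $s_K$, multipion states being neglected. Thus $\eta=1$ for $s_\pi<s\le s_K$, and $he^{-i\delta}$ is real for $0<s\le s_K$, with $\delta=0$ below $s_\pi$ (Watson's theorem). Above $s_K$, $\eta\le1$.
\item[(c)] $\delta$ is known up to some $s_c>s_K$, while $\eta$ and $|h|$ are known and positive between $s_K$ and $s_c$. These functions are H\"older continuous. The phase $\phi$ of $h$, followed continuously from $\phi(s_K)=\delta(s_K)$, is known at two points $0<x_1<x_2<x_c$, where $x_c=v(s_c)$.
\item[(d)] For some constant $H$, $|h|\le H$ for $s<0$ and $s>s_c$, and $|f|\le H$ for $s<s_\pi$.
\end{itemize}

Condition (d) replaces a model of the left-hand cut. For the values of $H$ used below, its part concerning $s>s_c$ follows from unitarity. Nothing is assumed on the $K\bar K\to K\bar K$ amplitude, on the number of open channels, on other resonances, or on complex zeros of $h$.

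We start with $h(z)$. Let $m(x)=|h|$ for $x<x_c$ and $m(x)=H$ for $x>x_c$. Regarding $\delta$ below $s_K$ as a function of $t$, we define in the first quadrant
\begin{equation}
\ln O(v)=\frac{2iv}{\pi}\int_0^\infty\frac{\delta(t)\,dt}{t^2+v^2}
+\frac{2v}{i\pi}\int_0^\infty\frac{\ln m(x)\,dx}{x^2-v^2}\,.
\label{O}
\end{equation}
The first term is imaginary for real $v$, and its imaginary part is the Poisson integral of $\delta(|t|)$ in the right half plane. The second term is real for imaginary $v$, and its real part is the Poisson integral of $\ln m(|x|)$ in the upper half plane. Hence $O$ has phase $\delta$ on the imaginary axis and modulus $m$ on the real axis. H\"older continuity ensures that $O$ and $1/O$ are bounded, that they are continuous up to the boundary except at $x_c$, and that $O(0)=h(s_K)$.

By (b), the ratio $\psi=h/O$ is real on the imaginary axis. The reflection $\psi(-\bar v)=\overline{\psi(v)}$ continues it to the whole half plane $\im v>0$. On the real axis $|\psi|\le1$, apart from finitely many points of at most power growth. The Phragm\'en--Lindel\"of principle then gives
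\begin{equation}
|\psi(v)|\le1\qquad(\im v>0)\,.
\label{schur}
\end{equation}
This is already an upper bound on $|h(z)|$. It cannot give a lower bound, since $\psi$ might vanish near $v_z$. The two measured phases remove this possibility.

For $0\le x<x_c$ we have $\psi=e^{i\Delta(x)}$, with
\begin{equation}
\Delta(x)=\phi(x)-\arg O(x)\,,\qquad\Delta(0)=0\,.
\end{equation}
The numbers $\Delta_j=\Delta(x_j)$ are fixed by the input. We suppose that
\begin{equation}
0<\Delta_1\le\pi\,,\qquad\Delta_2<2\pi\,,
\label{cond1}
\end{equation}
which will be checked on the data. Then $\psi$ is not constant, and $|\psi|<1$ in the open half plane. Since $|\psi|$ decreases as $v$ leaves the interval $(-x_c,x_c)$, the Cauchy--Riemann equations show that $\Delta$ is strictly increasing. The function
\begin{equation}
W(v)=i\,\frac{1+\psi(v)}{1-\psi(v)}
\end{equation}
has positive imaginary part and obeys $W(-\bar v)=-\overline{W(v)}$. For $0<x\le x_2$, and slightly beyond, it takes the real finite values $-\cot(\Delta/2)$. The measure in its Herglotz representation \cite{KN} is therefore even, and in $[-x_2,x_2]$ it has mass only at the origin:
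\begin{equation}
W(v)=b\,v-\frac cv+\int_{u>y_2}\frac{v\,d\rho(u)}{u-v^2}\,,
\label{herglotz}
\end{equation}
with $y_j=x_j^2$, $b,c\ge0$, $d\rho\ge0$ and $\int d\rho/u<\infty$.

It follows that $C=-vW$ is a function of $y$, analogous to an effective-range function, with known values $C_j=x_j\cot(\Delta_j/2)$ at $y_1$ and $y_2$. From (\ref{herglotz}),
\begin{equation}
\frac{C_1-C(y)}{y-y_1}=b+\int_{u>y_2}\frac{u\,d\rho(u)}{(u-y_1)(u-y)}\,.
\label{dd}
\end{equation}
At $y=y_2$ this equals the known number
\begin{equation}
r=\frac{C_1-C_2}{y_2-y_1}\,,
\end{equation}
which must be non-negative. We can thus introduce a probability measure $\nu$ on $y_2<u\le\infty$ by
\begin{equation}
r\,d\nu(u)=\frac{u\,d\rho(u)}{(u-y_1)(u-y_2)}\,,\qquad r\,\nu(\{\infty\})=b
\label{nu}
\end{equation}
(if $r=0$, any $\nu$ will do). At $y=y_z$ the right-hand side of (\ref{dd}) becomes $r\zeta$, with
\begin{equation}
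\zeta=\int\frac{u-y_2}{u-y_z}\,d\nu(u)\,.
\end{equation}
As $u$ runs from $y_2$ to infinity, the integrand describes a circular arc from $0$ to $1$ in the upper half plane. The arc meets the real axis at the angle $\gamma=-\arg(y_2-y_z)$. Being an average, $\zeta$ lies in the circular segment $\cal D$ between this arc and the chord $[0,1]$. Solving for $\psi$, we conclude that every amplitude obeying (a)--(d) and (\ref{cond1}) satisfies
\begin{equation}
h(z)=O(v_z)\,\Psi(\zeta)\,,\qquad
\Psi(\zeta)=\frac{C_1+r(y_1-y_z)\zeta+iv_z}{C_1+r(y_1-y_z)\zeta-iv_z}\,,\qquad\zeta\in{\cal D}\,.
\label{lens}
\end{equation}
All that is unknown about the left-hand cut, the high-energy region and the zeros of $h$ is contained in the single number $\zeta$.

The region (\ref{lens}) cannot be reduced without further information. For $r=0$ it is a point, so let $r>0$. Any interior point of $\cal D$ lies on a chord joining two interior points of the arc, and so corresponds to a measure $\nu$ with two atoms. Define $\rho$ by (\ref{nu}), put $b=0$, and choose
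\[
c=C_1+\int\frac{y_1\,d\rho(u)}{u-y_1}\,,
\]
which is positive because $C_1\ge0$ by (\ref{cond1}). Then (\ref{herglotz}) is a rational Herglotz function with no pole in $(0,x_2]$ and with $C(y_j)=C_j$. The function $\psi=(W-i)/(W+i)$ is analytic for $\im v>0$, real on the imaginary axis and of unit modulus on the real axis. It has $\psi(0)=1$ and phases $\Delta_j$ at $x_j$. Hence $h=O\psi$ meets all the conditions imposed on $h$, and takes the prescribed value at $z$.

We turn to $S'(z)$, using the half plane $\im y>0$. With $y_\pi=1-s_K/s_\pi\simeq-11.6$, define for real $y=u$
\begin{equation}
n(u)=\begin{cases}
\eta & 0<u<x_c^2\,,\\
1 & y_\pi<u<0\ \mbox{ or }\ x_c^2<u<1\,,\\
(1+2H)\sqrt{|u|} & u<y_\pi\ \mbox{ or }\ u>1\,.
\end{cases}
\end{equation}
In the last range, which is $s<s_\pi$, both $1$ and $|\sigma|$ are at most $\sqrt{|u|}$. Therefore $|S|\le n$ on the real axis, with equality for $y_\pi<u<x_c^2$. The function
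\begin{equation}
N(y)=\exp\left\{\frac1{i\pi}\int_{-\infty}^\infty\left[\frac1{u-y}-\frac u{1+u^2}\right]\ln n(u)\,du\right\}
\label{N}
\end{equation}
has modulus $n$ on the real axis and is bounded away from zero. We factor it out of $S$, together with the known zero:
\begin{equation}
S=N(y)\,\frac{y-y_z}{y-\bar y_z}\,\xi(y)\,.
\label{fact}
\end{equation}
As before, $\xi$ is analytic with $|\xi|\le1$. Since $|dy/ds|/\im y=1/\im s$,
\begin{equation}
|S'(z)|=\frac{|N(y_z)\,\xi(y_z)|}{2\,\im z}\,.
\label{Sprime}
\end{equation}

To bound $|\xi(y_z)|$ from below, consider the interval $I=[-y_1,y_1]$, on which $|\xi|=1$. Let $\chi$ be the angle that $I$ subtends at $y_z$, and let $\Theta$ be the increase of $2\delta-\arg N$ along $I$. Both are fixed by the input, and we suppose that
\begin{equation}
\Theta<4\chi\,.
\label{cond2}
\end{equation}
The phase of the second factor in (\ref{fact}) grows by $2\chi$ along $I$. The phase of $\xi$, which is monotonic, thus grows by $\Theta-2\chi$, a number in $[0,2\chi)$. If it is zero, $\xi$ is a constant of unit modulus. Otherwise, we multiply $\xi$ by a constant phase so that the arc $\xi(I)$ is centred at $1$. Then $T=i(1-\xi)/(1+\xi)$ has positive imaginary part and maps $I$ onto $[-\tau,\tau]$, with $\tau=\tan[(\Theta-2\chi)/4]$.

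We now use L\"owner's argument. The angle subtended by $[-\tau,\tau]$ at $T(y)$ is a bounded, non-negative harmonic function of $y$, equal to $\pi$ on $I$. By the maximum principle it is not smaller than the angle subtended by $I$ at $y$. Therefore $[-\tau,\tau]$ subtends at least $\chi$ at $T(y_z)$, which implies $\im T(y_z)\le\tau\cot(\chi/2)<1$. Using $|\xi|=|1+iT|/|1-iT|\ge(1-\im T)/(1+\im T)$, we get
\begin{equation}
\kappa\le|\xi(y_z)|\le1\,,\qquad
\kappa=\frac{1-\tau\cot(\chi/2)}{1+\tau\cot(\chi/2)}=\frac{\sin(\chi-\Theta/4)}{\sin(\Theta/4)}\,.
\label{kappa}
\end{equation}
In particular the zero of $S$ is simple, as assumed in (\ref{res}).

Combining (\ref{res}), (\ref{lens}), (\ref{Sprime}) and (\ref{kappa}), we arrive at the main result. Under conditions (a)--(d), and if the input satisfies (\ref{cond1}) and (\ref{cond2}),
\begin{equation}
\boxed{\;G\,\min_{\cal D}|\Psi|\;\le\;\gk\;\le\;\frac{G}{\sqrt\kappa}\,\max_{\cal D}|\Psi|\;}
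\label{main}
\end{equation}
where
\begin{equation}
G^2=32\pi M\Gamma\,|\sigma(z)|\,\frac{|O(v_z)|^2}{|N(y_z)|}\,.
\end{equation}

For the numerical analysis we take $M_\pi=139.57$ MeV, $M_K=496$ MeV, and the pole parameters $M=996\pm7$ MeV, $\Gamma/2=25^{+10}_{-6}$ MeV of \cite{GKPRpole}. They give $v_z=0.1741+0.1429\,i$, $y_z=0.0099+0.0497\,i$ and $|\sigma(z)|=0.960$. We choose $x_1=0.4$, $x_2=0.6$ and $x_c=0.7$, corresponding to $\sqrt s=1.08$, $1.24$ and $1.39$ GeV. Then $\chi=145.35^\circ$ and $\gamma=8.1^\circ$, so $\cal D$ is a thin segment, of height $0.035$.

The real-axis input is collected in Table \ref{input}. We take $\delta$ and $\eta$ from the constrained fit of \cite{GKPY}.\footnote{In the notation of that paper, we use $B_{0,\dots,3}=7.14,\,-25.3,\,-33.2,\,-26.2$; $d_0=226.5^\circ$, $c=(-81\pm290)^\circ$, $B=93.3^\circ$, $C=48.7^\circ$; $\tilde\epsilon_{1,\dots,4}=4.9\pm0.2,\,-15.1\pm0.8,\,4.7,\,0.32$.} For $x\le0.2$, $|h|$ follows from the two-channel relation $4\sigma x|h|^2=1-\eta^2$. For $x\ge0.3$ we take it from the constrained $\pi\pi\to K\bar K$ fit CFD$_{\rm B}$ of \cite{PR}. The two agree within $1\%$ at $x=0.25$ and $x=0.3$. The same fits give
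\begin{equation}
\phi(x_1)=204.3^\circ\,,\qquad\phi(x_2)=195.7^\circ\,,\qquad\delta(x_1)=246.0^\circ\,.
\end{equation}
The fits serve only to represent the data on the real axis. Their functional form is never continued to complex $s$.

\begin{table}[ht]
\caption{Input below ($v=it$) and above ($v=x$) the $K\bar K$ threshold. The phase shift is in degrees.}
\label{input}
\begin{center}\footnotesize
\begin{tabular}{|c|cccccccccccc|}\hline
$t$&0&0.1&0.2&0.3&0.4&0.5&0.6&1&1.5&2&2.5&3.41\\
$\delta$&226.5&185.8&153.5&129.2&111.8&100.1&92.5&72.1&48.8&29.5&16.4&0\\ \hline
\end{tabular}\\[3mm]
\begin{tabular}{|c|ccccccccc|}\hline
$x$&0&0.05&0.1&0.2&0.3&0.4&0.5&0.6&0.7\\
$|h|$&2.50&1.83&1.46&1.09&0.87&0.68&0.52&0.47&0.45\\
$\eta$&1&0.60&0.42&0.31&0.32&0.43&0.58&0.77&0.89\\ \hline
\end{tabular}
\end{center}
\end{table}

We interpolate $\delta$ linearly in $t$, and $\ln|h|$ and $\ln\eta$ linearly in $x$. An integration by parts turns (\ref{O}) into
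\begin{equation}
\ln O=\ln m(0)-\frac1\pi\int\ln\frac{v+it}{v-it}\,d\delta(t)+\frac1{i\pi}\int\ln\frac{x+v}{x-v}\,d\ln m(x)\,,
\end{equation}
where the last integral includes the jump at $x_c$. This is a finite sum of logarithms and arctangents, and so is the contribution of $\eta$ to (\ref{N}). We find
\begin{align}
\ln|O(v_z)|&=0.503+0.071+0.136\ln H\,,\nonumber\\
\arg O(x_1)&=114.0^\circ+27.2^\circ-23.7^\circ\ln H\,,\\
\arg O(x_2)&=96.5^\circ-4.7^\circ-46.8^\circ\ln H\,,\nonumber
\end{align}
where the first term in each line comes from $\delta$ and the others from $m$. Similarly,
\begin{align}
\ln|N(y_z)|&=-0.503+[\,0.010+0.0173\ln(1+2H)\,]\,,\nonumber\\
\Theta&=2\,(246.0^\circ-111.8^\circ)+33.9^\circ+[\,3.8^\circ+6.4^\circ\ln(1+2H)\,]\,,
\end{align}
where the square brackets come from $s<s_\pi$.

It remains to choose $H$. Unitarity gives $|h|\le0.61$ above $s_c$, and $|h|\le1/2$, $|f|\le1$ asymptotically. On the left-hand cut, the lowest-order chiral amplitude $|h|=\sqrt3\,|s|/(64\pi F_\pi^2)$, with $F_\pi=92$ MeV, reaches unity only at $s\simeq-1$ GeV$^2$. We regard $H=1$ as the natural scale, and use $H=10$ to show how little depends on it. The results are in Table \ref{out}.

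\begin{table}[ht]
\caption{Evaluation of (\ref{main}) for the central input. The maximum of $|\Psi|$ is at $\zeta=1$. The minimum is at $\zeta=0$ for $H=1$, and at $\zeta\simeq0.2$ for $H=10$.}
\label{out}
\begin{center}
\begin{tabular}{|l|c|c|}\hline
&$H=1$&$H=10$\\ \hline
$\Delta_1$, $\Delta_2$&$63.1^\circ$, $103.9^\circ$&$117.7^\circ$, $211.6^\circ$\\
$C_1$, $r$&0.651, 0.909&0.242, 2.06\\
$|\Psi|$&0.661 -- 0.688&0.457 -- 0.555\\
$|O(v_z)|$, $|N(y_z)|$&1.776, 0.623&2.429, 0.644\\
$\Theta$, $\kappa$&$313.2^\circ$, 0.940&$325.6^\circ$, 0.909\\ \hline
$|g_K/g_\pi|$&2.25 -- 2.35&2.13 -- 2.59\\
$|g_\pi|$ (GeV)&2.05 -- 2.11&2.01 -- 2.11\\
$\gk$ (GeV)&3.26 -- 3.50&3.03 -- 3.86\\ \hline
\end{tabular}
\end{center}
\end{table}

In both cases (\ref{cond1}) and (\ref{cond2}) hold. The input also passes the two tests $r\ge0$ and $\Theta\ge2\chi$ which the derivation imposes on it. A further check is the pion coupling, which has not been used as input. Roy-type equations give $|g_\pi|=2.3\pm0.2$ GeV \cite{GKPRpole} and, in our normalization, $|g_\pi|\simeq2.0$ GeV \cite{Mou}. Our interval lies between these values.

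We estimate the experimental uncertainty by linear propagation at the centre of the $H=1$ interval, $\zeta=1/2$ and $|\xi(y_z)|=\sqrt\kappa$. There $d\ln h/dv=-3.26+0.60\,i$ and $d\ln N/dv=-1.53-2.80\,i$, and one obtains, with phases in radians,
\begin{equation}
d\ln\gk=\frac{-1.4\,dM+8.4\,d(\Gamma/2)}{\rm GeV}-0.46\,d\phi(x_1)+0.05\,d\phi(x_2)\,.
\end{equation}
The dependence on the pole position is mild because the changes of $|h(z)|$ and $|g_\pi|$ partly cancel. The mass contributes $1\%$ and the width $^{+8}_{-5}\%$. An error of $5^\circ$ on each $\phi(x_j)$, somewhat above that of the fit, contributes $4\%$. The elastic phase contributes about $3\%$, mostly through the parameter $c$ of \cite{GKPY}. The inelasticity and the modulus, varied together, contribute about $6\%$, mostly through $\tilde\epsilon_1$. The linear interpolation accounts for about $1\%$. Adding these in quadrature,
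\begin{equation}
\gk=3.4\pm0.1\,^{+0.4}_{-0.3}\ {\rm GeV}\,.
\label{final}
\end{equation}
The first error is the half width of (\ref{main}) for $H=1$. For $H=10$ it becomes $0.4$ GeV.

The second error in (\ref{final}) is an estimate and not a bound. It ignores the correlations between the pole and the real-axis input, as well as isospin breaking. It also presupposes a choice among conflicting data sets, reviewed in \cite{PR}. Some measurements of $|h|$ lie below those used here. They disagree with the inelasticity favoured in \cite{GKPY}, and since (\ref{lens}) is linear in the overall scale of $m$, they point to a smaller coupling. The measurements of $\phi$ disagree below $1.2$ GeV, and the fit of \cite{PR} retains those consistent with Watson's theorem. If all information on $\phi$ is discarded, (\ref{schur}) still gives $\gk\le G/\sqrt\kappa=5.1$ GeV for $H=1$ and central input.

\section{Other determinations of $\gk$}

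Table \ref{comp} compares (\ref{final}) with earlier values of the residue. The experimental numbers collected in \cite{CDF}, which range from $0.5$ to $5.9$ GeV, are parameters of line shapes. Near a threshold these differ from the residue, so we do not include them.

\begin{table}[ht]
\caption{Determinations of $\gk$ as a pole residue.}
\label{comp}
\begin{center}
\begin{tabular}{|l|c|c|}\hline
Method&$\gk$ (GeV)&Ref.\\ \hline
Light-cone sum rule, zero width&6.2 -- 7.8&\cite{CDF}\\
Coupled-channel $N/D$ fit&$3.75\pm0.17\,^{+0.03}_{-0.17}$&\cite{DDV}\\
Bounds (\ref{main}), $H=1$&$3.4\pm0.1\,^{+0.4}_{-0.3}$&this work\\ \hline
\end{tabular}
\end{center}
\end{table}

The $N/D$ entry is the value $|g_K|=5.31(24)^{+0.04}_{-0.24}$ GeV of \cite{DDV}, divided by $\sqrt2$. It agrees with (\ref{final}) within the errors. Its quoted uncertainty is smaller than our experimental one, and we do not improve on it in that respect. It refers, however, to a two-channel amplitude whose left-hand cuts are described by nine coefficients, with the systematic error estimated by moving the expansion point. The interval (\ref{main}) holds for any left-hand cut obeying (d) and for any number of channels. It thus replaces the estimate of the model dependence by an inequality.

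The light-cone range is incompatible with the scattering data. Its lower end exceeds our upper bound by $2.7$ GeV for $H=1$ and by $2.3$ GeV for $H=10$, against an experimental error of about $0.4$ GeV. This need not signal a conflict with QCD, because the sum rule is very sensitive to the duality prescription. Consider its leading term, with asymptotic distribution amplitudes and with masses neglected except in $\mu=M_K^2/m_s$. If $P^2$ and $Q^2$ are the Euclidean virtualities in the kaon and scalar channels, the correlator of \cite{CDF} is $2f_K\mu$ times
\begin{equation}
\int_0^1\!\frac{(1-u)\,du}{(1-u)P^2+uQ^2}
=\int_0^\infty\!\frac{s\,ds}{(s+P^2)^2(s+Q^2)}
=\int_0^\infty\!\frac{Q^2\,ds}{(s+Q^2)^2(s+P^2)}\,.
\end{equation}
The last two forms are the dispersion relations in the scalar and in the kaon channel. Cutting them at $s_0$ and Borel transforming with parameters $M_1^2$ and $M_2^2$ gives, up to a common factor,
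\begin{equation}
\int_0^{s_0}\!ds\,\frac{s}{M_1^2}\,e^{-s/M_B^2}\qquad\mbox{and}\qquad
\int_0^{s_0}\!ds\left(1-\frac{s}{M_2^2}\right)e^{-s/M_B^2}\,,
\end{equation}
with $M_B^{-2}=M_1^{-2}+M_2^{-2}$. The first expression is the one used in \cite{CDF}, and the second exceeds it by $s_0e^{-s_0/M_B^2}$. For $s_0=1.1$, $M_1^2=1.2$ and $M_2^2=3$ GeV$^2$, the first equals $0.22$ GeV$^2$ and the difference $0.30$ GeV$^2$. The difference has the wrong sign to remove the discrepancy, but it reveals an ambiguity as large as the result itself.

Finally, one can compare (\ref{final}) with the residue of a pure $K\bar K$ state bound by forces of zero range \cite{Weinberg}. Continued to the complex pole, Weinberg's relation reads $\gk^2=16\pi|z\,v_z|$ and gives $3.35$ GeV. At the central pole position, the square of (\ref{final}) is $1.0\pm0.2$ times this molecular value. For an unstable state, and with range corrections neglected, the ratio is not a probability. It is nevertheless what one expects if the two-kaon component dominates. The light-cone range would give a ratio between $3.4$ and $5.4$.

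\section{Conclusions}

We have shown that scattering data on the real axis, together with the pole position and a limit on the size of the amplitudes on the left-hand cut, confine $\gk$ to the interval (\ref{main}). The region found for the $\pi\pi\to K\bar K$ amplitude at the pole is the smallest one that this information permits. With present data the result is $\gk=3.4\pm0.1\,^{+0.4}_{-0.3}$ GeV. This is half the light-cone sum rule value, and close to the coupling of a $K\bar K$ molecule. For a left-hand cut of natural size, the freedom left in the analytic continuation is below $\pm4\%$. Further progress therefore depends mainly on better measurements of the width, of the inelasticity just above threshold, and of the $\pi\pi\to K\bar K$ phase near $1.1$ GeV.

\end{document}
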